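\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\supp}{\mathrm{supp}}
\DeclareMathOperator*{\Ls}{Ls}
\DeclareMathOperator*{\Li}{Li}
\DeclareMathOperator*{\Lt}{Lt}

\begin{document}

\title{A Short Proof of the Strong Law for Fr\'echet Mean Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60F15, 62R20}
\keywords{Fr\'echet mean, Kuratowski convergence, Hausdorff metric, medoids}

\begin{abstract}
Evans and Jaffe proved that, for a probability measure with $p-1$ moments on a separable metric space, almost surely every limit point of empirical Fr\'echet $p$-means is a population Fr\'echet $p$-mean, even when the domain of minimization and the tolerance depend on the data.
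We prove this theorem in full generality in less than a page.
The proof applies the scalar strong law to countably many explicit functions supplied by the triangle inequality, and it needs no convergence theorem for empirical measures or for Fr\'echet functionals.
A convexity argument of the same kind gives the one-sided and two-sided strong laws in Heine--Borel spaces, also under $p-1$ moments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,d)$ be a non-empty metric space and fix $1\le p<\infty$.
Write $\Pm_{p-1}(X)$ for the set of Borel probability measures under which $d^{p-1}(x,\cdot)$ is integrable for every $x\in X$; when $p=1$ this is no restriction.
For $\mu\in\Pm_{p-1}(X)$ and $x,z\in X$, the integral
\[
f_p(\mu,x,z):=\int_X\big(d^p(x,y)-d^p(z,y)\big)\,d\mu(y)
\]
is finite (Lemma~\ref{lem:dom}), and it measures how much worse $x$ is than $z$ as a center for $\mu$.
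Given a closed set $C\subseteq X$ and $\eta\ge0$, Evans and Jaffe \cite{EJ} define the \textit{$\eta$-relaxed $C$-restricted Fr\'echet $p$-mean} as
\begin{equation}\label{eqn:def}
F_p(\mu,C,\eta):=\{x\in C: f_p(\mu,x,z)\le\eta\text{ for all }z\in C\}.
\end{equation}
The usual Fr\'echet mean set is $F_p(\mu):=F_p(\mu,X,0)$.
The support-restricted mean, or set of medoids, is $F_p^\ast(\mu):=F_p(\mu,\supp(\mu),0)$.

Let $\bar\mu_n$ be the empirical measure of $n$ independent samples from $\mu$.
A \textit{strong law of large numbers (SLLN)} says that the mean sets of $\bar\mu_n$ almost surely approach that of $\mu$.
Early results of this kind are due to Ziezold \cite{Ziezold}, Sverdrup-Thygeson \cite{Sverdrup}, and Bhattacharya and Patrangenaru \cite{BP}.
The main theorem of Evans and Jaffe \cite[Theorem~4.3]{EJ} assumes only that $X$ is separable and $\mu\in\Pm_{p-1}(X)$.
It states that the Kuratowski upper limit satisfies
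\[
\Ls_{n\to\infty}F_p(\bar\mu_n,C_n,\eta_n)\subseteq F_p(\mu,C,\eta)
\]
almost surely on the event where the random domains $C_n$ converge to $C$ in the Kuratowski sense and the random tolerances $\eta_n$ converge to $\eta$.
If $X$ has the Heine--Borel property and $\mu$ has $p$ moments, they also obtain convergence in the one-sided Hausdorff distance, and a sufficient condition for two-sided convergence \cite[Theorems~4.4 and~4.13]{EJ}.
Versions of the one-sided Hausdorff result under $p-1$ moments appear in \cite{Schoetz,BJ,PJ,Jaffe}.

The proofs known to us first show that the empirical Fr\'echet functional converges, in a sense that allows its argument to move with $n$, and then pass to the minimizers.
Most of the work lies in the first step.
Evans and Jaffe combine Varadarajan's theorem \cite{Varadarajan} with the joint continuity of $f_p$ in the measure and the points, which takes several lemmas and two uniform integrability arguments.
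Sch\"otz \cite{Schoetz} invokes an epi-convergence theorem of Korf and Wets \cite{KW}.
Ziezold's method, developed further in \cite{Huckemann,Wiechers}, applies the scalar SLLN on a countable dense set and extends the convergence by a modulus of continuity, whose random prefactor must in general be controlled as well.
Park and Jung \cite{PJ}, whose work is the closest to ours, squeeze the cost between its infimum and its supremum over small balls to obtain continuous convergence.
They assume completeness to make these envelopes measurable, and their tolerances tend to zero.

The purpose of this note is to dispense with the first step.
Membership in \eqref{eqn:def} is a family of inequalities, one for each competitor $z$, and each can be carried to the limit directly.
If the candidate is within $r$ of $a$ and the competitor is within $r$ of $b$, then the integrand of $f_p$ is at least
\[
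(d(a,y)-r)_+^p-(d(b,y)+r)^p .
\]
This is a fixed integrable function of $y$, so the scalar SLLN applies to it, and it remains to let $r\to0$.
One formula thus handles the moving candidate, the moving domain and the weak moment assumption together.
There is no topology on measures, no continuity or equicontinuity estimate, and no envelope whose measurability needs checking.
The entire proof of the main theorem (Theorem~\ref{thm:main}) consists of Lemma~\ref{lem:dom}, Proposition~\ref{prop:main}, and one use of the scalar SLLN.

For the Hausdorff results (Theorems~\ref{thm:haus} and~\ref{thm:two}) one must also keep the means from escaping to infinity.
We do so with a second explicit function, whose convexity in the radius covers $p=1$ and $p>1$ at once and requires only $p-1$ moments.

Our contribution is the proof, and its underlying ideas are classical.
Bounding a criterion from below on small balls and then shrinking them is the method of Wald \cite{Wald}, and normalizing the criterion near infinity goes back to Huber \cite{Huber}.
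Working with differences of costs to save a moment is also in \cite{Huber}, and for Fr\'echet means in \cite{Schoetz,EJ}.
What we add is the explicit minorant for the candidate and competitor jointly, which makes the convergence of functionals unnecessary, together with its convex counterpart at infinity.

Section~\ref{sec:prelim} contains the deterministic arguments, and Section~\ref{sec:results} derives the strong laws from them.

\section{Metric Preliminaries}\label{sec:prelim}

We write $B_r(a)$ for the open ball, $s_+=\max\{s,0\}$ and $\nu(g)=\int_X g\,d\nu$, and we set $0^0=1$.
For subsets $A_1,A_2,\ldots$ of $X$, the \textit{Kuratowski upper limit} $\Ls_n A_n$ consists of the points all of whose neighborhoods meet $A_n$ for infinitely many $n$.
The \textit{lower limit} $\Li_n A_n$ is defined likewise with ``for all large $n$''.
We write $\Lt_n A_n=A$ when both equal $A$.

All integrability questions are settled by the following bound.

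\begin{lemma}\label{lem:dom}
Let $o\in X$ and $K\ge0$.
If $u,v:X\to[0,\infty)$ both differ from $d(o,\cdot)$ by at most $K$ everywhere, then
\[
|u^p-v^p|\le 2pK\,(d(o,\cdot)+K)^{p-1},
\]
and the right side is integrable under every measure in $\Pm_{p-1}(X)$.
\end{lemma}

\begin{proof}
Apply the mean value theorem, noting that $|u-v|\le2K$ and $u,v\le d(o,\cdot)+K$.
For integrability, use $(s+K)^{p-1}\le2^{p-1}(s^{p-1}+K^{p-1})$.
\end{proof}

With $o=z$ and $K=d(x,z)$, this shows that $f_p(\nu,x,z)$ is finite for $\nu\in\Pm_{p-1}(X)$.
With $o=b$ and $K=d(a,b)+r$, it shows that the continuous function
\[
h_{a,b,r}(y):=(d(a,y)-r)_+^p-(d(b,y)+r)^p
\]
is $\nu$-integrable for all $a,b\in X$ and $r>0$.
The triangle inequality gives
\begin{equation}\label{eqn:key}
\nu(h_{a,b,r})\le f_p(\nu,x',z')\qquad\text{for all }x'\in B_r(a)\text{ and }z'\in B_r(b).
\end{equation}

\begin{proposition}\label{prop:main}
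Let $D\subseteq X$ be dense, and let $\mu_n,\mu\in\Pm_{p-1}(X)$ satisfy
\begin{equation}\label{eqn:H}
\mu_n(h_{a,b,r})\to\mu(h_{a,b,r})\qquad\text{for all }a,b\in D\text{ and rational }r>0.
\end{equation}
If $C_n,C$ are closed sets with $\Lt_nC_n=C$, and if $\eta_n\to\eta$ in $[0,\infty)$, then
\[
\Ls_{n\to\infty}F_p(\mu_n,C_n,\eta_n)\subseteq F_p(\mu,C,\eta).
\]
\end{proposition}

\begin{proof}
Put $F_n=F_p(\mu_n,C_n,\eta_n)$, and take $x\in\Ls_nF_n\subseteq\Ls_nC_n=C$ and $z\in C$.
For each $r\in\{1,\frac12,\frac13,\ldots\}$, choose $a,b\in D$ with $x\in B_r(a)$ and $z\in B_r(b)$, and put $h_r=h_{a,b,r}$.
The ball $B_r(a)$ contains a point $x'\in F_n$ for infinitely many $n$, and $B_r(b)$ contains a point $z'\in C_n$ for all large $n$.
So \eqref{eqn:key} and \eqref{eqn:def} give
\[
\mu_n(h_r)\le f_p(\mu_n,x',z')\le\eta_n
\]
for infinitely many $n$, whence $\mu(h_r)\le\eta$.
As $r\to0$, the functions $h_r$ converge pointwise to $d^p(x,\cdot)-d^p(z,\cdot)$, and they are dominated by Lemma~\ref{lem:dom} with $o=z$ and $K=d(x,z)+2$.
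Therefore $f_p(\mu,x,z)\le\eta$.
\end{proof}

This is all that the main theorem requires.
The rest of the section prepares the results for spaces with the \textit{Heine--Borel property}, in which closed bounded sets are compact.
For $b\in X$ and $R\ge0$, define
\[
k_{b,R}(y):=|R-d(b,y)|^p-(d(b,y)+1)^p.
\]
This function is integrable under every $\nu\in\Pm_{p-1}(X)$, by Lemma~\ref{lem:dom} with $o=b$ and $K=R+1$.

\begin{lemma}\label{lem:far}
Let $\nu\in\Pm_{p-1}(X)$ and $b\in X$.
Then $\nu(k_{b,R})\to\infty$ as $R\to\infty$.
Moreover, if $R>0$ and $\nu(k_{b,R})>\eta\ge0$, then $f_p(\nu,x,z)>\eta$ for all $x\notin B_R(b)$ and $z\in B_1(b)$.
\end{lemma}

\begin{proof}
For fixed $y$, the map $R\mapsto k_{b,R}(y)$ is convex and is negative at $0$, so $k_{b,R}(y)/R$ is non-decreasing in $R>0$.
Its limit is $1$ if $p=1$ and $\infty$ if $p>1$, so the first claim follows by monotone convergence.
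For the second, put $T=d(b,x)\ge R$.
The triangle inequality and the same monotonicity give
\[
f_p(\nu,x,z)\ge\nu(k_{b,T})\ge\tfrac{T}{R}\,\nu(k_{b,R})>\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exist}
Suppose that $X$ has the Heine--Borel property.
For $\nu\in\Pm_{p-1}(X)$, $\eta\ge0$ and a non-empty closed set $C$, the set $F_p(\nu,C,\eta)$ is non-empty and compact.
\end{lemma}

\begin{proof}
Fix $b\in C$.
The function $g=f_p(\nu,\cdot,b)$ is continuous by dominated convergence, vanishes at $b$, and exceeds $\eta$ outside some ball by Lemma~\ref{lem:far}.
It therefore attains a minimum $m\le0$ on $C$.
Since $f_p(\nu,x,z)=g(x)-g(z)$, we have $F_p(\nu,C,\eta)=\{x\in C:g(x)\le m+\eta\}$, which is non-empty, closed and bounded.
\end{proof}

For non-empty compact sets, the \textit{one-sided Hausdorff distance} is $\rho(A,A')=\max_{x\in A}d(x,A')$, and the \textit{Hausdorff metric} is $d_H(A,A')=\max\{\rho(A,A'),\rho(A',A)\}$.

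\begin{proposition}\label{prop:haus}
In the setting of Proposition~\ref{prop:main}, suppose also that $X$ has the Heine--Borel property, that $C\neq\emptyset$, and that
\begin{equation}\label{eqn:K}
\mu_n(k_{b,R})\to\mu(k_{b,R})\qquad\text{for all }b\in D\text{ and }R\in\N.
\end{equation}
Then $\rho(F_p(\mu_n,C_n,\eta_n),F_p(\mu,C,\eta))\to0$.
\end{proposition}

\begin{proof}
Write $F_n$ and $F$ for the two mean sets.
Choose $b\in D$ such that $B_1(b)$ meets $C$, and then a positive integer $R$ with $\mu(k_{b,R})>\eta$.
For large $n$, the ball $B_1(b)$ meets $C_n$ and $\mu_n(k_{b,R})>\eta_n$.
By Lemmas~\ref{lem:far} and~\ref{lem:exist}, $F_n$ is then a non-empty compact subset of $B_R(b)$; the set $F$ is also non-empty and compact.
If infinitely many $F_n$ contained a point at distance at least $\varepsilon>0$ from $F$, these points would have a subsequential limit in $(\Ls_nF_n)\setminus F$.
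This contradicts Proposition~\ref{prop:main}.
\end{proof}

\section{Proofs of the Strong Laws}\label{sec:results}

Let $Y_1,Y_2,\ldots$ be independent random elements of $X$ with common law $\mu$, and let $\bar\mu_n=\frac1n\sum_{i=1}^n\delta_{Y_i}$.
The probabilistic input is Kolmogorov's scalar SLLN: for each $\mu$-integrable Borel function $g$, we have $\bar\mu_n(g)\to\mu(g)$ almost surely.
A statement holds \textit{almost surely on} a set $E$ of outcomes if it holds at every point of $E$ outside a null event.
Our null events depend only on the samples, so the random domains and tolerances need not even be measurable.

\subsection{One-Sided SLLNs}

We start with the main theorem, \cite[Theorem~4.3]{EJ}.

\begin{theorem}\label{thm:main}
Let $X$ be separable and $\mu\in\Pm_{p-1}(X)$.
Let $C_n,C$ be arbitrary random closed sets, and let $\eta_n,\eta$ be arbitrary random elements of $[0,\infty)$.
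Then
\[
\Ls_{n\to\infty}F_p(\bar\mu_n,C_n,\eta_n)\subseteq F_p(\mu,C,\eta)
\]
almost surely on $\{\Lt_nC_n=C\text{ and }\eta_n\to\eta\}$.
\end{theorem}

\begin{proof}
Take $D$ countable and dense.
Condition \eqref{eqn:H} involves countably many integrable functions, so by the scalar SLLN it holds for $\mu_n=\bar\mu_n$ outside one null event.
Apply Proposition~\ref{prop:main} at each remaining outcome.
\end{proof}

The next result is \cite[Theorem~4.4]{EJ}, with $p-1$ moments in place of $p$.
The condition $C\ne\emptyset$ is implicit there, since $\rho$ is defined on non-empty sets.

\begin{theorem}\label{thm:haus}
Let $X$ have the Heine--Borel property, let $\mu\in\Pm_{p-1}(X)$, and let $C_n,C,\eta_n,\eta$ be as in Theorem~\ref{thm:main}.
Then
\[
\rho(F_p(\bar\mu_n,C_n,\eta_n),F_p(\mu,C,\eta))\to0
\]
almost surely on $\{\Lt_nC_n=C\neq\emptyset\text{ and }\eta_n\to\eta\}$.
\end{theorem}

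\begin{proof}
As a countable union of compact balls, $X$ has a countable dense subset $D$.
By the scalar SLLN, \eqref{eqn:H} and \eqref{eqn:K} hold for $\mu_n=\bar\mu_n$ almost surely.
Apply Proposition~\ref{prop:haus}.
\end{proof}

Unrestricted means are the case $C_n=C=X$.
Medoids are covered as follows.

\begin{corollary}\label{cor:supp}
If $X$ is separable, then almost surely all $Y_i$ lie in $\supp(\mu)$ and $\Lt_n\supp(\bar\mu_n)=\supp(\mu)$.
Hence Theorems~\ref{thm:main} and~\ref{thm:haus} apply with $C_n=\supp(\bar\mu_n)$ and $C=\supp(\mu)$.
\end{corollary}

\begin{proof}
Fix a countable base of open sets.
Almost surely, a member of the base contains some $Y_i$ if and only if it has positive measure.
In that case $\supp(\mu)$ is the closure of $\{Y_1,Y_2,\ldots\}$, which is the Kuratowski limit of the increasing sets $\{Y_1,\ldots,Y_n\}$.
\end{proof}

\subsection{Beyond Independent Samples}

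Independence entered Theorems~\ref{thm:main} and~\ref{thm:haus} only through the scalar SLLN.
Their proofs therefore apply verbatim to stationary ergodic sequences with marginal $\mu$, by Birkhoff's theorem.
They also apply to irreducible finite Markov chains with stationary law $\mu$ and any initial law, which gives \cite[Theorem~4.11]{EJ}.

The continuity results from which Evans and Jaffe derive their other limit theorems are retained as well.
Suppose that $\mu_n\to\mu$ weakly and $\mu_n(d^{p-1}(o,\cdot))\to\mu(d^{p-1}(o,\cdot))<\infty$ for some $o\in X$.
Each function $g$ appearing in \eqref{eqn:H} or \eqref{eqn:K} is continuous, and $|g|\le w:=c(1+d^{p-1}(o,\cdot))$ for some constant $c$ by Lemma~\ref{lem:dom}.
Applying the portmanteau theorem to the non-negative continuous functions $w\pm g$, and using $\mu_n(w)\to\mu(w)$, we get $\mu_n(g)\to\mu(g)$.
Thus Propositions~\ref{prop:main} and~\ref{prop:haus}, with $D=X$, contain the sequential forms of \cite[Propositions~2.16 and~2.18]{EJ}.

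\subsection{Two-Sided SLLNs}

For completeness we deduce the two-sided law, which uses the following equivalence relation from \cite[Definition~4.12]{EJ}.

\begin{definition}
Write $x\leadsto_\mu x'$ if, for every sufficiently small $\varepsilon>0$, some measurable $\phi:B_\varepsilon(x)\to B_\varepsilon(x')$ satisfies $d(\phi(z),\cdot)=d(z,\cdot)$ $\mu$-almost everywhere, for each $z\in B_\varepsilon(x)$.
Two points are \textit{$\mu$-equivalent} if $x\leadsto_\mu x'$ and $x'\leadsto_\mu x$.
\end{definition}

Convergence in $d_H$ implies convergence in both the Fell topology and the one-sided Hausdorff distance, so the next result contains \cite[Theorem~4.13]{EJ}.
The use of $\phi$ to move an empirical mean is taken from the proof given there.

\begin{theorem}\label{thm:two}
Let $X$ have the Heine--Borel property and let $\mu\in\Pm_{p-1}(X)$.
If $F_p(\mu)$ is a single $\mu$-equivalence class, then $d_H(F_p(\bar\mu_n),F_p(\mu))\to0$ almost surely.
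The same statement holds with $F_p^\ast$ in place of $F_p$.
\end{theorem}

\begin{proof}
In either case, write $F_n$ and $F$ for the empirical and population mean sets, which are non-empty and compact.
By Theorem~\ref{thm:haus} and Corollary~\ref{cor:supp}, we may fix an outcome at which $\rho(F_n,F)\to0$ and all $Y_i$ lie in $\supp(\mu)$.

Continuous functions that agree $\mu$-almost everywhere agree on $\supp(\mu)$.
So any map $\phi$ as in the definition satisfies $d(\phi(z),Y_i)=d(z,Y_i)$ for all $i$ and all $z$ in its domain.
It follows that $z\in F_n$ implies $\phi(z)\in F_n$; in the restricted case $z$ is one of the $Y_i$, which forces $\phi(z)=z$.

Now fix $x'\in F$ and $\delta>0$.
Every $x\in F$ is the center of an open ball that some such $\phi$ maps into $B_\delta(x')$.
These balls cover the compact set $F$, so they cover $F_n$ for large $n$, and then $F_n$ meets $B_\delta(x')$.
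Thus the $1$-Lipschitz functions $d(\cdot,F_n)$ tend to $0$ pointwise on $F$, hence uniformly on $F$.
This says that $\rho(F,F_n)\to0$.
\end{proof}

\end{document}
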